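\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\boldsymbol d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Diagonals of normal operators with continuous spectrum}
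\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set $\mathcal D(T)$ of diagonals of a normal operator $T$ without eigenvalues. If the spectrum of $T$ does not lie on the boundary of its convex hull, then $\mathcal D(T)$ is described by the non-Blaschke condition of M\"uller and Tomilov. In the opposite case, which includes all unitary operators, this condition is never necessary.

Our main result is a complete characterization of $\mathcal D(U)$ for unitary operators $U$ whose spectrum is the whole circle and is absolutely continuous of infinite multiplicity. It is stated in terms of a new majorization, in which sums over eigenvalues are replaced by radial integrals of concave functions. For an arbitrary multiplicity function, and in particular for the bilateral shift, our necessary and sufficient conditions differ only by an absolute constant. As an application we obtain a sharp form of the Weyl--von Neumann theorem.
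\end{abstract}

\maketitle

\section{Introduction}

The Schur--Horn theorem \cite{horn, schur} describes the diagonals of a hermitian matrix by majorization inequalities. Its infinite-dimensional counterpart is the following question, see \cite[Problem 1.1]{bj2}.

\begin{problem}\label{DT}
Let $T$ be a bounded operator on a separable infinite-dimensional complex Hilbert space $\Hil$. Describe the set $\mathcal D(T)$ of all sequences $(\langle Te_n,e_n\rangle)_{n\in\N}$, where $(e_n)_{n\in\N}$ is an orthonormal basis of $\Hil$.
\end{problem}

For self-adjoint operators this problem is now well understood. Kadison \cite{kad} solved it for projections, Kaftal and Weiss \cite{kw} for injective positive compact operators, and Bownik and Jasper \cite{bj0} for operators with finite spectrum. In \cite{bj1,bj2} Bownik and Jasper reduced the general self-adjoint case to the kernel problem, which they recently settled for compact operators \cite{bj3}. A preprint of Zhao \cite{zhao} treats the kernel problem in both the compact and the non-compact case.

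Much less is known about normal operators. Williams \cite{will} described the diagonals of normal $3\times3$ matrices. Arveson \cite{arv} found a necessary condition for operators with finite spectrum, see also Loreaux \cite{lor}, and Kennedy and Skoufranis \cite{ks} proved approximate results. The main general tool is a theorem of M\"uller and Tomilov \cite{mt}, which extends work of Herrero \cite{herr}. It says that a sequence $\bd=(d_n)_{n\in\N}$ in the interior of the essential numerical range $W_e(T)$ is a diagonal of $T$ whenever
\begin{equation}\label{nbla}
\sum_n\dist(d_n,\partial W_e(T))=\infty .
\end{equation}
For the unilateral shift, \eqref{nbla} is also necessary \cite{herr,mt}. When \eqref{nbla} fails, the result closest to ours is due to Jasper, Loreaux, and Weiss \cite{jlw}. They proved that a sequence in the closed unit disc is a diagonal of \emph{some} unitary operator if and only if
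\begin{equation}\label{jlw}
2\sup_n(1-|d_n|)\le\sum_n(1-|d_n|).
\end{equation}
This does not tell us which unitary operators have a given diagonal.

In this paper we consider Problem \ref{DT} for a fixed normal operator with continuous spectrum. Our first result determines exactly when \eqref{nbla} gives the whole answer. We write $W(T)$ for the numerical range.

\begin{thm}\label{normal}
Let $T$ be a normal operator such that $K=\conv\sigma(T)$ has nonempty interior and $T$ has no eigenvalues on $\partial K$. Let $f(z)=\dist(z,\partial K)$.
\begin{enumerate}[(i)]
\item If $\tr f(T)=\infty$, then $\bd\in\mathcal D(T)$ if and only if $d_n\in W(T)$ for all $n$ and $\sum_n f(d_n)=\infty$.
\item If $\tr f(T)<\infty$, then $T$ has a diagonal with $\sum_n f(d_n)<\infty$.
\end{enumerate}
\end{thm}

Thus Problem \ref{DT} is solved for every normal operator without eigenvalues whose spectrum does not lie on the convex curve $\partial K$. Theorem \ref{normal} is a fairly direct consequence of \cite{mt}. The real difficulty lies in case (ii), and the basic examples there are unitary operators. For these we need a new kind of majorization. Let $\D$ be the open unit disc, and equip the circle $\T$ with normalized Lebesgue measure.

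\begin{defn}\label{dom}
Let $\mathcal C$ be the set of all concave functions $\varphi:\D\to[0,\infty)$. The \emph{radial integral} of $\varphi\in\mathcal C$ is the function $R\varphi:\T\to[0,\infty]$ given by
\[
R\varphi(\zeta)=\int_0^1\varphi\big((1-t^2)\zeta\big)\,\frac{dt}{t^2}.
\]
A sequence $\bd$ in $\D$ \emph{dominates} a measurable function $g:\T\to[0,\infty]$ if for every $k\in\N$ and $\eta>0$ there is $\delta>0$ such that
\begin{equation}\label{dom1}
\sum_n\varphi(d_n)\ge\int_\T\min(g,k)\min(R\varphi,1)-\eta
\qquad\text{for all }\varphi\in\mathcal C\text{ with }\varphi(0)\le\delta .
\end{equation}
\end{defn}

A unitary operator with purely absolutely continuous spectrum is determined by its multiplicity function $m:\T\to\{0,1,\dots,\infty\}$. It is unitarily equivalent to multiplication by $\zeta$ on
\begin{equation}\label{model}
\bigoplus_{j\ge1}L^2(X_j),\qquad X_j=\{\zeta\in\T:m(\zeta)\ge j\}.
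\end{equation}
The following is our main result.

\begin{thm}\label{main}
Let $U$ be a unitary operator with purely absolutely continuous spectrum $\sigma(U)=\T$. Suppose that $m=\infty$ on a set $X\subset\T$ and $m=0$ elsewhere. Then $\bd$ is a diagonal of $U$ if and only if the following three conditions hold:
\begin{enumerate}[(i)]
\item $|d_n|<1$ for all $n$,
\item $2\sup_n(1-|d_n|)<\sum_n(1-|d_n|)$,
\item if $\varphi_i\in\mathcal C$, $\varphi_i(0)\to0$, and $\sup_i\sum_n\varphi_i(d_n)<\infty$, then $R\varphi_i\to0$ in measure on $X$.
\end{enumerate}
\end{thm}

With $X=\T$ this covers translations and dilations on $L^2(\R)$, the free evolution $e^{i\Delta}$, and Koopman operators of Bernoulli shifts restricted to functions of mean zero. We deduce Theorem \ref{main} from a result that allows any multiplicity function.

\begin{thm}\label{general}
There are absolute constants $0<c<C$ with the following property. Let $U$ be a unitary operator with purely absolutely continuous spectrum $\sigma(U)=\T$ and multiplicity function $m$.

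\noindent{\rm(Necessity)} If $\bd\in\mathcal D(U)$, then (i) and (ii) of Theorem \ref{main} hold and $\bd$ dominates $cm$.

\noindent{\rm(Sufficiency)} If (i) and (ii) hold and $\bd$ dominates $Cm$, then $\bd\in\mathcal D(U)$.
\end{thm}

Condition (ii) is the strict form of \eqref{jlw}. Condition (iii) is automatic under \eqref{nbla}, and it has no analogue for self-adjoint operators with continuous spectrum. It should be compared with the interior majorization in \cite{bj0,bj2}, where a concave tent function is summed over the diagonal and over the eigenvalues. Here all concave functions are needed, and the role of the eigenvalues is played by the diagonal of $U$ in a Haar basis. This diagonal has about $m$ terms at depth $|I|^2$ below each dyadic arc $I$, which explains the form of $R\varphi$. Theorem \ref{general} says that, up to a constant, no orthonormal basis brings the diagonal closer to the circle than a Haar basis does, and that every sequence lying deeper and satisfying (ii) is a diagonal.

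The conditions become very explicit when the arguments of $d_n$ are well distributed.

\begin{cor}\label{moduli}
There are absolute constants $0<c'<C'$ with the following property. Let $U$ be the bilateral shift of multiplicity $m\in\N\cup\{\infty\}$. Let $\bd$ satisfy (i) and (ii) of Theorem \ref{main}, and set
\[
L=\liminf_{N\to\infty}\,N\sum_{n>N}(1-|d_n|).
\]
If $\bd\in\mathcal D(U)$, then $L\ge c'm^2$. Conversely, if $L\ge C'm^2$, the sequence $(|d_n|)$ is nondecreasing, and $d_n=|d_n|e^{2\pi in\alpha}$ with $\alpha=(\sqrt5-1)/2$, then $\bd\in\mathcal D(U)$.
\end{cor}

The Weyl--von Neumann theorem \cite{berg} provides a basis in which the off-diagonal part of $U$ is Hilbert--Schmidt. The columns of this part have norms $(1-|d_n|^2)^{1/2}$. For $m=\infty$, Corollary \ref{moduli} determines exactly which nonincreasing sequences of column norms occur: those for which (i) and (ii) hold and $L=\infty$.

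Some cases of Theorem \ref{normal}(ii) are left open. For finite multiplicity we do not close the gap between $c$ and $C$. We also give no characterization for singular spectrum, for spectrum with gaps, or for other convex curves. Proposition \ref{rigid} shows that any characterization for general unitary operators must depend on the measure class of the spectral measure.

Section \ref{Sprel} collects known results, and Section \ref{Sconc} gives the basic properties of $\mathcal C$. Necessity is proved in Section \ref{Snec} by a wavelet estimate. In Section \ref{Sclus} we use duality and a matching argument to turn the inequalities \eqref{dom1} into a partition of $\bd$ into finite clusters. In Section \ref{Sd2d} we show that a cluster can replace one term of a given diagonal. This gives a diagonal-to-diagonal theorem for unitary operators, of the kind introduced for self-adjoint operators by Bownik, Jasper, and Siudeja \cite{bjs}. The proofs of the main results are completed in Sections \ref{Smain} and \ref{Snormal}.

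\section{Preliminaries}\label{Sprel}

We write $A\lesssim B$ if $A$ is at most an absolute constant times $B$. Distances are Euclidean, $\conv$ is the closed convex hull, and $|X|$ is the normalized measure of $X\subset\T$. Given a sequence $\bd$ in $\D$, we set
\[
a_n=1-|d_n|,\qquad \eps_n^2=1-|d_n|^2,\qquad\text{so that } a_n\le\eps_n^2\le2a_n .
\]
If $U$ is unitary, $\|e\|=1$, $z=\langle Ue,e\rangle$, and $\omega\in\T$, then
\begin{equation}\label{var}
\|(U-z)e\|^2=1-|z|^2,\qquad \|(U-\omega)e\|^2=\|(U-\omega)^*e\|^2=2(1-\re\bar\omega z).
\end{equation}

\subsection{Diagonals of operators}
For a normal operator, $W_e(T)=\conv\sigma_{ess}(T)$, see \cite{fsw}. Every point in the relative interior of $W_e(T)$ is of the form $\langle Te,e\rangle$ with a unit vector $e$ in any prescribed subspace of finite codimension. We use the theorem of M\"uller and Tomilov \cite{mt} in the following form.

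\begin{thm}\label{MT}
Let $T$ be a bounded operator. Every sequence in the interior of $W_e(T)\subset\C$ that satisfies \eqref{nbla} is a diagonal of $T$.
\end{thm}

The next result is the theorem of Thompson \cite{th} and Sing \cite{sing}, rewritten in terms of distances to $1$. Condition \eqref{th1} is equivalent to the weak majorization of $(|d_n|)$ by the singular values.

\begin{thm}\label{thompson}
Let $d_1,\dots,d_N\in\D$ and $t_1,\dots,t_N\in[0,1]$. There is a complex $N\times N$ matrix with diagonal $(d_n)$ and singular values $(1-t_n)$ if and only if
\begin{align}
\label{th1}\sum_n\min(a_n,s)&\ge\sum_n\min(t_n,s)\qquad\text{for all }s>0,\\
\label{th2}\sum_na_n-2\max_na_n&\ge\sum_nt_n-2\max_nt_n .
\end{align}
\end{thm}

We call a nonempty finite set of indices $S$ \emph{balanced} if $2\max_{n\in S}a_n\le\sum_{n\in S}a_n$. In this case $(d_n)_{n\in S}$ is the diagonal of a unitary matrix, by Theorem \ref{thompson} with $t_n=0$.

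We also need M.~Hall's form of the marriage theorem \cite{hall}. A family of finite sets has a system of distinct representatives if, for every $p\in\N$, the union of any $p$ of its members has at least $p$ elements.

\subsection{Haar bases}
The letters $I,J$ always denote \emph{dyadic arcs}, that is, images of intervals $[l2^{-k},(l+1)2^{-k})$, $k\ge0$, under $x\mapsto e^{2\pi ix}$. We write $I\to\zeta$ when $\zeta\in I$ and $|I|\to0$. Let $\zeta_I$ be the midpoint of $I$ and
\[
z_I=(1-|I|^2)\zeta_I .
\]
If $z$ is the barycenter of a probability measure on $\overline I$, then $1-|z|^2$ is its variance. Hence,
\begin{equation}\label{hull}
1-|z|^2\le(2\pi|I|)^2\qquad\text{for }z\in\conv I .
\end{equation}

\begin{lem}\label{haar}
Let $\mu$ be a finite Borel measure on a dyadic arc $I_0$. There is an orthonormal basis of $L^2(\mu)$ such that each of its elements is attached to an arc $I\subset I_0$ with $\mu(I)>0$ and vanishes outside $I$, and at most two elements are attached to any one arc.
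\end{lem}

\begin{proof}
Attach the normalized constant function to $I_0$. If both halves of $I\subset I_0$ have positive measure, attach to $I$ a normalized function of mean zero that is constant on each half and vanishes outside $I$. These functions are orthonormal and span all dyadic step functions.
\end{proof}

\section{Concave functions and their radial integrals}\label{Sconc}

In this section we show that the cone $\mathcal C$ is controlled by the kernel
\[
\kappa(z,w)=\frac{1-|z|^2}{2(1-\re z\bar w)}=\frac{1-|z|^2}{(1-|z|^2)+(1-|w|^2)+|z-w|^2}\in(0,1),\qquad z,w\in\D .
\]

\begin{lem}\label{harnack}
\begin{enumerate}[(i)]
\item If $\varphi\in\mathcal C$, then $\varphi(z)\ge\kappa(z,w)\varphi(w)$ for all $z,w\in\D$. In particular, $\frac12(1-|z|^2)\varphi(0)\le\varphi(z)\le2\varphi(0)$.
\item Let $w_1,\dots,w_N\in\D$, $p_1,\dots,p_N\ge0$, and $s(z)=\max_ip_i\kappa(z,w_i)$. There is $\varphi\in\mathcal C$ such that $\varphi\le2s$ and $\varphi(w_i)\ge p_i$ for all $i$.
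\end{enumerate}
\end{lem}

\begin{proof}
For $\kappa=\kappa(z,w)$ we have $|z-\kappa w|^2=1-2\kappa+\kappa^2|w|^2<(1-\kappa)^2$. Thus $z=\kappa w+(1-\kappa)y$ with $y\in\D$, and (i) follows from concavity and $\varphi(y)\ge0$.

For (ii) let $\varphi(w)=\inf_{z\in\D}s(z)/\kappa(z,w)$. This is an infimum of nonnegative affine functions of $w$, each of which is at least $p_i$ at $w_i$. Taking $z=w$ gives $\varphi(w)\le2s(w)$.
\end{proof}

\begin{lem}\label{radial}
There is an absolute constant $c_0>0$ such that for all $\varphi\in\mathcal C$, $\zeta\in\T$, and $0<r\le1$,
\begin{equation}\label{radial1}
c_0\sum_{I\ni\zeta}\frac{\varphi(z_I)}{|I|}\le R\varphi(\zeta)\lesssim\frac{\varphi(0)}r+\sum_{I\ni\zeta,\ |I|\le r}\frac{\varphi(z_I)}{|I|}.
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta\in I$, $|I|/2<t\le|I|$, and $w=(1-t^2)\zeta$. Both $1-|w|^2$ and $1-|z_I|^2$ are comparable to $|I|^2$, and $|w-z_I|\lesssim|I|$. By Lemma \ref{harnack}(i), $\varphi(w)$ is comparable to $\varphi(z_I)$. Integrating in $t$, we see that $R\varphi(\zeta)$ is comparable to $\sum_{I\ni\zeta}\varphi(z_I)/|I|$. The arcs with $|I|>r$ contribute at most $4\varphi(0)/r$ to this sum.
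\end{proof}

\section{Necessity proof of Theorem \ref{general}}\label{Snec}

Throughout this section $U$ is a unitary operator with purely absolutely continuous spectrum, and $\bd$ is its diagonal in an orthonormal basis $(e_n)$. Since $U$ has no eigenvalues, \eqref{var} gives $|d_n|<1$. We first show that \eqref{jlw} is strict.

\begin{lem}\label{strict}
We have $2\sup_na_n<\sum_na_n$.
\end{lem}

\begin{proof}
We may assume that $\sum a_n<\infty$ and that $a_1$ is the largest term. Choose a unitary $\Omega$, diagonal in the basis $(e_n)$, such that $W=\Omega^*U$ has diagonal $(|d_n|)$. Write $W^*e_1=|d_1|e_1+\eps_1y$, where $y\perp e_1$ is a unit vector. Then $\langle Wy,e_1\rangle=\eps_1$, and hence $|\langle Wy,y\rangle|\le|d_1|$. The compression $A$ of $\mathbf I-\re W$ to $e_1^\perp$ is positive, so
\[
\sum_{n\ge2}a_n=\tr A\ge\langle Ay,y\rangle\ge a_1 .
\]
Suppose that $\sum_{n\ge2}a_n=a_1$. Then $\langle Ax,x\rangle=0$, and so $Wx=x$, for all $x$ orthogonal to $e_1$ and $y$. Thus $U-\Omega$ has finite rank. By the Birman--Krein theorem \cite{bk}, unitary operators that differ by a trace class operator have unitarily equivalent absolutely continuous parts. This is impossible since $\Omega$ is diagonal.
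\end{proof}

To prove domination we use a system of Lipschitz wavelets. If $I$ is the image of $[x_I,x_I+|I|)$, let
\[
\psi_I(e^{2\pi ix})=\sqrt{2/|I|}\,\sin\big(2\pi(x-x_I)/|I|\big)\qquad\text{for }x_I\le x<x_I+|I|,
\]
and let $\psi_I=0$ outside $I$. Then $\psi_I$ is a unit vector in $L^2(\T)$ of mean zero, $|\psi_I|^2\le2/|I|$, and its Lipschitz constant is $\lesssim|I|^{-3/2}$. We say that $I$ is \emph{near} a point $\omega\in\T$ if $\dist(\omega,I)<|I|$, and \emph{far} otherwise.

\begin{lem}\label{bessel}
For all $f\in L^2(\T)$ and $\omega\in\T$ we have
\begin{gather}
\label{b1}\sum_I|\langle\psi_I,f\rangle|^2\lesssim\|f\|^2,\\
\label{b2}\sum_{I\text{ far}}\dist(\omega,I)^2|\langle\psi_I,f\rangle|^2+\sum_{I\text{ near}}|I|^2|\langle\psi_I-\psi_I(\omega),f\rangle|^2\lesssim\|(\zeta-\omega)f\|^2 .
\end{gather}
\end{lem}

\begin{proof}
For $J\subset I$ we have $|\langle\psi_I,\psi_J\rangle|\lesssim(|J|/|I|)^{3/2}$, and disjoint arcs give orthogonal functions. By the Schur test with weights $|I|^{1/2}$ the Gram matrix is bounded, which is \eqref{b1}.

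A far arc with $2^{-s}\le\dist(\omega,I)<2^{-s+1}$ lies in the set $A_s=\{2^{-s}\le|\zeta-\omega|\le15\cdot2^{-s}\}$. By \eqref{b1} these arcs contribute $\lesssim4^{-s}\|\one_{A_s}f\|^2$. Since the sets $A_s$ have bounded overlap, this bounds the first sum in \eqref{b2}.

For the second sum let $k_r(\zeta)=r^{1/2}/(r+|\zeta-\omega|)$. Then
\[
|I|\,|\psi_I(\zeta)-\psi_I(\omega)|\lesssim|I|^{1/2}\min(1,|\zeta-\omega|/|I|)\lesssim|\zeta-\omega|\,k_{|I|}(\zeta).
\]
For $r\le\rho$ we have $\langle k_r,k_\rho\rangle\lesssim(r/\rho)^{1/2}(1+\log(\rho/r))$, so the Gram matrix of $(k_{2^{-s}})_{s\ge0}$ is bounded. There are boundedly many near arcs of each length. Hence the second sum is $\lesssim\sum_s\langle k_{2^{-s}},|(\zeta-\omega)f|\rangle^2\lesssim\|(\zeta-\omega)f\|^2$.
\end{proof}

\begin{thm}\label{nec}
There is an absolute constant $c>0$ such that $\bd$ dominates $cm$.
\end{thm}

\begin{proof}
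We work in the model \eqref{model} and write $e_n=(e_{n,j})_j$, where $e_{n,j}\in L^2(\T)$ vanishes outside $X_j$. By Parseval's identity,
\begin{equation}\label{pars}
\sum_n|\langle g,e_{n,j}\rangle|^2=\|\one_{X_j}g\|^2\qquad\text{for }g\in L^2(\T).
\end{equation}
Fix $k\in\N$ and $\eta>0$. Choose $N$ such that $\sum_{n>N}|\langle1,e_{n,j}\rangle|^2\le\eta$ for all $j\le k$. Next, choose $r>0$ so small that the following two statements hold for all $j\le k$:
\begin{itemize}
\item $\sum_{n\le N}\|\one_Ie_{n,j}\|^2\le1/16$ whenever $|I|\le r$;
\item the points of $X_j$ that belong to some $I$ with $|I|\le r$ and $|I\setminus X_j|>|I|/4$ form a set of measure at most $\eta$.
\end{itemize}
The second one is possible by the Lebesgue density theorem. Now let $\varphi\in\mathcal C$. Note that $N$ and $r$ do not depend on $\varphi$.

{\bf Step 1.} Let $\ell_n\ge\varphi$ be an affine function with $\ell_n(d_n)=\varphi(d_n)$. Since $\ell_n\ge0$ on $\D$, we can write $\ell_n(z)=\alpha_n+\beta_n(1-\re\bar\omega_nz)$ with $\alpha_n,\beta_n\ge0$ and $\omega_n\in\T$. By \eqref{var},
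\[
\varphi(d_n)=\sum_j\Big(\alpha_n\|e_{n,j}\|^2+\frac{\beta_n}2\|(\zeta-\omega_n)e_{n,j}\|^2\Big).
\]
Moreover, for every arc $I$,
\[
\varphi(z_I)\le\ell_n(z_I)\lesssim\alpha_n+\beta_n\big(|I|^2+\dist(\omega_n,I)^2\big).
\]
Define $\psi_{I,n}=\psi_I-\psi_I(\omega_n)$ if $\beta_n|I|^2>\alpha_n$, and $\psi_{I,n}=\psi_I$ otherwise. Every arc is then of one of three types:
\begin{itemize}
\item $I$ is far from $\omega_n$, $\psi_{I,n}=\psi_I$, and $\varphi(z_I)\lesssim\alpha_n+\beta_n\dist(\omega_n,I)^2$;
\item $I$ is near $\omega_n$, $\psi_{I,n}=\psi_I$, and $\varphi(z_I)\lesssim\alpha_n$;
\item $I$ is near $\omega_n$, $\psi_{I,n}=\psi_I-\psi_I(\omega_n)$, and $\varphi(z_I)\lesssim\beta_n|I|^2$.
\end{itemize}
Therefore, Lemma \ref{bessel} yields
\begin{equation}\label{nec1}
\sum_j\sum_I\varphi(z_I)|\langle\psi_{I,n},e_{n,j}\rangle|^2\lesssim\varphi(d_n).
\end{equation}

{\bf Step 2.} For $j\le k$ consider the measure $\mu_j=\sum_{n>N}|\langle1,e_{n,j}\rangle|^2\delta_{\omega_n}$, whose mass is at most $\eta$. Let $\mathcal G_j$ be the family of arcs with
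\[
|I|\le r,\qquad|I\setminus X_j|\le|I|/4,\qquad\mu_j(I)\le|I|/32 .
\]
For $I\in\mathcal G_j$, the identity \eqref{pars} and the bound $|\psi_I|^2\le2\cdot\one_I/|I|$ give
\[
\frac12\le\|\one_{X_j}\psi_I\|^2\le\frac1{16}+2\sum_{n>N}|\langle\psi_{I,n},e_{n,j}\rangle|^2+\frac{4\mu_j(I)}{|I|}.
\]
Hence $\sum_n|\langle\psi_{I,n},e_{n,j}\rangle|^2\ge1/8$. Summing \eqref{nec1} over $n$, we obtain
\begin{equation}\label{nec2}
\sum_{j\le k}\sum_{I\in\mathcal G_j}\varphi(z_I)\lesssim\sum_n\varphi(d_n).
\end{equation}

{\bf Step 3.} The maximal arcs with $\mu_j(I)>|I|/32$ have total measure at most $32\eta$. Thus, for all $\zeta\in X_j$ outside a set of measure $33\eta$, every arc $I\ni\zeta$ with $|I|\le r$ belongs to $\mathcal G_j$. By \eqref{radial1},
\[
\int_{X_j}\min(R\varphi,1)\lesssim\eta+\frac{\varphi(0)}r+\sum_{I\in\mathcal G_j}\varphi(z_I).
\]
We sum over $j\le k$ and use \eqref{nec2} to get
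\[
\int_\T\min(m,k)\min(R\varphi,1)\lesssim k\eta+\frac{k\varphi(0)}r+\sum_n\varphi(d_n).
\]
Since $k$ and $\eta$ are arbitrary and $r$ does not depend on $\varphi$, the theorem follows.
\end{proof}

\section{From domination to clusters}\label{Sclus}

In this section we convert the inequalities \eqref{dom1} into a combinatorial statement. No operators are involved.

\begin{defn}\label{cluster}
Let $\bd$ be a sequence in $\D$. A finite set $S\subset\N$ is a \emph{cluster} for a point $z\in\D$ if there is $\rho>0$ such that
\[
1-|z|^2<\rho^2,\qquad|d_n-z|<\rho\ \text{ and }\ \eps_n<\rho\ \text{ for }n\in S,\qquad\sum_{n\in S}\eps_n^2\ge500\rho^2 .
\]
\end{defn}

Every cluster is balanced, and a cluster for $z$ is also a cluster for all points sufficiently close to $z$.

\begin{thm}\label{alloc}
There is an absolute constant $C$ with the following property. Let $m:\T\to\{0,1,\dots,\infty\}$ be measurable and let $N_0\in\N$. Suppose that $\sum_na_n<\infty$ and $\bd$ dominates $Cm$. Then there are pairwise disjoint subsets of $\{n:n>N_0\}$, each attached to a dyadic arc, such that:
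\begin{enumerate}[(i)]
\item a set attached to $I$ is a cluster for every $z\in\D\cap\conv I$,
\item the number $\nu(I)$ of sets attached to $I$ is finite, and $\liminf_{I\to\zeta}\nu(I)\ge3m(\zeta)$ for a.e.\ $\zeta$.
\end{enumerate}
\end{thm}

We first prove a fractional version.

\begin{lem}\label{frac}
Suppose that $\sum_na_n<\infty$ and $\bd$ dominates $g$. For every $N_0\in\N$ there are numbers $x_{n,I}\ge0$, $n>N_0$, such that $\sum_Ix_{n,I}\le1$ for all $n$, the sums $V(I)=\sum_nx_{n,I}\kappa(d_n,z_I)$ are finite, and
\[
\liminf_{I\to\zeta}V(I)\ge\frac{c_0}4\,g(\zeta)\qquad\text{for a.e. }\zeta .
\]
\end{lem}

\begin{proof}
Let $g_k=\min(g,k)$. We write $\langle u\rangle_I$ for the average of $u$ over $I$.

{\bf Step 1.} Fix $k,N\in\N$ and $\eta>0$. We claim that for every sufficiently small $\delta>0$ and every $0<\delta'<\delta$, the following holds for all large $N'$. There are numbers $x_{n,I}\ge0$, indexed by $N<n\le N'$ and $\delta'<|I|\le\delta$, and a function $u$ such that
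\begin{gather}
\label{fr1}\sum_Ix_{n,I}\le1,\qquad0\le u\le g_k,\\
\label{fr2}\int(g_k-u)\le\eta,\qquad\frac2{c_0}\sum_nx_{n,I}\kappa(d_n,z_I)\ge\langle u\rangle_I\quad\text{for }\delta'<|I|\le\delta .
\end{gather}

Given weights $p_I\ge0$ on these finitely many arcs, let $W=\sum_Ip_I\one_I/|I|$ and $s(z)=\max_Ip_I\kappa(z,z_I)$. We first check that, uniformly in the weights,
\begin{equation}\label{fr3}
\frac2{c_0}\sum_{N<n\le N'}s(d_n)\ge\int g_k\min(W,1)-\eta .
\end{equation}
Replacing $p_I$ by $\min(p_I,|I|)$ does not change the right side and does not increase the left side. So we may assume that $p_I\le|I|$, and then $s\le\delta$. Take $\varphi\le2s$ from Lemma \ref{harnack}(ii). By \eqref{radial1} we have $R(\varphi/c_0)\ge W$. For small $\delta$, domination applied to $\varphi/c_0$ gives
\[
\frac2{c_0}\sum_{n\in\N}s(d_n)\ge\int g_k\min(W,1)-\frac\eta3 .
\]
The terms $n\le N$ contribute at most $2N\delta/c_0$, which is less than $\eta/3$ for small $\delta$. Since $s(d_n)\le\eps_n^2/\delta'^2$, the terms $n>N'$ contribute less than $\eta/3$ for large $N'$. This proves \eqref{fr3}.

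The pairs $(x,u)$ satisfying \eqref{fr1} form a convex set, which is compact when $u$ carries the weak topology of $L^2(\T)$. The function
\[
\Phi(x,u;p)=\int u+\sum_Ip_I\Big(\frac2{c_0}\sum_nx_{n,I}\kappa(d_n,z_I)-\langle u\rangle_I\Big)
\]
is continuous and affine in $(x,u)$ and in $p$. By \eqref{fr3}, for every $p\ge0$,
\[
\max_{(x,u)}\Phi(x,u;p)=\frac2{c_0}\sum_{N<n\le N'}s(d_n)+\int g_k(1-W)_+\ge\int g_k-\eta .
\]
By the minimax theorem \cite{sion}, a single pair $(x,u)$ satisfies $\Phi(x,u;p)\ge\int g_k-\eta$ for all $p\ge0$. This is equivalent to \eqref{fr2}.

{\bf Step 2.} We construct $N_1<N_2<\cdots$ and $\delta_1>\delta_2>\cdots$ with $\delta_k\to0$ such that Step 1 applies with
\[
(k,N,\eta,\delta,\delta',N')=(k,N_k,2^{-k},\delta_k,\delta_{k+1},N_{k+2}).
\]
Start with $N_1=N_0$ and $N_2=N_0+1$, and choose the rest in the order $\delta_1,\delta_2,N_3,\delta_3,N_4,\dots$ This is possible because the bound on $\delta_k$ depends only on $k$ and $N_k$. Let $u_k$ be the resulting functions.

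Each arc occurs in at most one stage, and each index $n$ in at most two. We divide all numbers $x_{n,I}$ by $2$ and set the undefined ones to $0$. Then $\sum_Ix_{n,I}\le1$, and
\[
V(I)\ge\frac{c_0}4\langle u_k\rangle_I\qquad\text{for }\delta_{k+1}<|I|\le\delta_k .
\]
The dyadic maximal function of $g_k-u_k$ exceeds $1/k$ on a set of measure at most $k2^{-k}$. By the Borel--Cantelli lemma, for a.e.\ $\zeta$ and all large $k$ we have $\langle u_k\rangle_I\ge\langle g_k\rangle_I-1/k$ for every $I\ni\zeta$. Since $g_k\nearrow g$, the Lebesgue differentiation theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alloc}]
Let $M=32000$ and $C=4\cdot6\cdot16(M+1)/c_0$. Lemma \ref{frac} gives numbers $x_{n,I}$ with
\begin{equation}\label{al1}
\liminf_{I\to\zeta}V(I)\ge6\cdot16(M+1)\,m(\zeta)\qquad\text{for a.e. }\zeta .
\end{equation}
We say that $n$ is \emph{admissible} for an arc $J$ if $\eps_n\le|J|$ and $\dist(d_n,J)\le|J|$. Its \emph{value} is then $v_{n,J}=\eps_n^2/|J|^2\le1$. A \emph{$J$-group} is a finite set of indices that are admissible for $J$ and have total value at least $M$. By \eqref{hull}, a $J$-group is a cluster, with $\rho=8|J|$, for every $z\in\D\cap\conv J$. Hence it suffices to attach to each $I$ enough $J$-groups with $J\supset I$.

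{\bf Step 1.} Every index is admissible for $\T$. Let $J(n,I)$ be the smallest arc containing $I$ for which $n$ is admissible. We claim that
\[
\kappa(d_n,z_I)\le16v_{n,J},\qquad\text{where }J=J(n,I).
\]
If $J=I$, this follows from $1-|z_I|^2\ge|I|^2$. Otherwise $n$ is not admissible for the half of $J$ that contains $I$. So either $\eps_n>|J|/2$, or $|d_n-z_I|\ge|J|/2-|I|^2\ge|J|/4$. In both cases the denominator of $\kappa(d_n,z_I)$ is at least $|J|^2/16$.

Define
\[
y_{n,J}=\sum_{I:\,J(n,I)=J}x_{n,I},\qquad P(J)=\sum_ny_{n,J}v_{n,J}<\infty .
\]
Then $\sum_Jy_{n,J}\le1$. Call a finite family of arcs $\mathcal R$ \emph{closed} if $I\in\mathcal R$ and $I\subset J$ imply $J\in\mathcal R$. By the claim,
\begin{equation}\label{al2}
\sum_{I\in\mathcal R}V(I)\le16\sum_{J\in\mathcal R}P(J)\qquad\text{for every closed }\mathcal R .
\end{equation}

{\bf Step 2.} We round the numbers $y_{n,J}$ by the method of Shmoys and Tardos \cite{st}. For each $J$ keep finitely many indices that together contribute at least $P(J)-1$ to $P(J)$. Order them by nonincreasing value, and represent them by consecutive intervals of lengths $y_{n,J}$ in $[0,\infty)$, starting from $0$. Each unit interval $[i-1,i]$, $i\in\N$, that is completely covered is a \emph{slot} of $J$. An index is \emph{eligible} for a slot if its interval overlaps the slot in positive length.

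Each index covers a total length of at most $1$, counted over all $J$. Hence any $p$ slots have at least $p$ eligible indices. By Hall's theorem we can choose distinct eligible indices for all slots of all arcs. The value of the index chosen for $[i-1,i]$ is at least every value that occurs in $(i,i+1)$, and $[0,1]$ contributes at most $1$ to $P(J)$. Thus the indices chosen for $J$ have total value at least $P(J)-2$. We split off from them $J$-groups of value less than $M+1$ for as long as possible. This gives a finite number $G(J)$ of $J$-groups, all pairwise disjoint, with
\begin{equation}\label{al3}
G(J)\ge\frac{P(J)}{M+1}-2 .
\end{equation}

{\bf Step 3.} Let $q(I)=\lfloor V(I)/(16(M+1))\rfloor-2$, and let $q_\pm(I)$ be its positive and negative parts. By \eqref{al2} and \eqref{al3},
\begin{equation}\label{al4}
\sum_{I\in\mathcal R}q_+(I)\le\sum_{J\in\mathcal R}\big(G(J)+q_-(J)\big)\qquad\text{for every closed }\mathcal R .
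\end{equation}
Add $q_-(J)\le2$ fictitious $J$-groups for each $J$. Let each arc $I$ make $q_+(I)$ requests, each of which can be met by any $J$-group with $J\supset I$. Hall's condition for a finite set of requests follows from \eqref{al4}, applied to the family of all arcs that contain one of the requesting arcs. So all requests can be met by distinct groups. We attach to $I$ the genuine groups that it receives.

Let $\zeta$ satisfy the inequality in \eqref{al1} and $m(\zeta)\ge1$. Then $\liminf_{I\to\zeta}q(I)\ge5m(\zeta)-2\ge3m(\zeta)$. In particular, the arcs containing $\zeta$ carry only finitely many fictitious groups. These are the only fictitious groups that an arc $I\ni\zeta$ can receive. Hence $\nu(I)=q(I)$ for all but finitely many $I\ni\zeta$, which proves (ii).
\end{proof}

\section{Diagonal-to-diagonal result for unitary operators}\label{Sd2d}

In this section we show that every term of a diagonal can be replaced by a cluster. The key step is a statement about finite matrices.

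\begin{lem}\label{matrix}
If $S$ is a cluster for $z$, then $(d_n)_{n\in S}$ is a diagonal of $z\oplus V$ for some unitary matrix $V$ of size $\#S-1$.
\end{lem}

\begin{proof}
Let $\rho$ be as in Definition \ref{cluster}. Label $S$ as $1,2,\dots,\#S$ so that $\eps_n$ is nonincreasing. Let $S_1$ be the set of multiples of $6$ in $S$, let $S_2=S\setminus S_1$, and let $B=\sum_{n\in S_1}\eps_n^2$. Then $500\rho^2\le5\rho^2+6B$, so $B\ge80\rho^2$.

{\bf Step 1.} We construct a contraction with diagonal $(d_n)_{n\in S_1}$ that has $z$ as a direct summand. For $n\in S_1$ let
\[
p_n=\frac{\eps_n^2}B\le\frac1{80},\qquad q_n=\frac{p_n}{1-2p_n}\le2p_n,\qquad\sigma=\sum_{n\in S_1}p_nq_n\le\frac1{40}.
\]
Since $q_n=p_n+2p_nq_n$, we have $\sum q_n=1+2\sigma$. Define
\[
w=\frac1{1+\sigma}\Big(\sum_{n\in S_1}q_nd_n-\sigma z\Big),\qquad\omega_n=d_n+q_n(2d_n-z-w).
\]
A direct computation gives $\sum p_n\omega_n=w$. Let $P$ be the projection of $\C^{S_1}$ onto the unit vector $v=(\sqrt{p_n})$, let $Q=\mathbf I-P$, and let $\Omega$ be the diagonal matrix with entries $\omega_n$. The $n$th diagonal entry of $zP+Q\Omega Q$ is
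\[
zp_n+(1-2p_n)\omega_n+wp_n=d_n .
\]

Next we estimate $\omega_n$. If $y$ is $z$ or one of the points $d_k$, $k\in S_1$, then $|d_n-y|\le2\rho$ and
\[
|2\re\bar d_n(d_n-y)|=\big||d_n|^2-|y|^2+|d_n-y|^2\big|\le5\rho^2 .
\]
The point $w$ is an affine combination of such points $y$. Hence $2d_n-z-w$ is a real linear combination of the differences $d_n-y$, and the absolute values of the coefficients add up to at most $3$. Since $q_n\le1/40$ and $q_n\rho^2\le\eps_n^2/40$,
\[
\big||\omega_n|^2-|d_n|^2\big|\le15q_n\rho^2+36q_n^2\rho^2\le\eps_n^2 .
\]
Therefore $0\le1-|\omega_n|^2\le2\eps_n^2$, and also $|\omega_n-z|\le\rho+6q_n\rho\le2\rho$.

{\bf Step 2.} Let $Y$ be the compression of $\Omega$ to $v^\perp$. It is a contraction, and on $v^\perp$ we have
\[
\mathbf I-Y^*Y=Q(\mathbf I-\Omega^*\Omega)Q+Q\Omega^*P\Omega Q .
\]
The last term has rank at most one and norm $\|Q(\Omega-z)^*v\|^2\le4\rho^2$. Write the singular values of $Y$ as $1-t_i$, where $t_1\ge t_2\ge\cdots$. Since $t_i\le1-(1-t_i)^2$, the min-max principle gives
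\[
t_1\le6\rho^2,\qquad t_{i+1}\le2\eps_{6i}^2\le4a_{6i}\le a_{6i-5}+a_{6i-4}+a_{6i-3}+a_{6i-2}\quad(i\ge1).
\]
The indices $6i-1$, which were not used here, satisfy
\[
\sum_ia_{6i-1}\ge B/2\ge40\rho^2\ge t_1+2\max_{n\in S_2}a_n .
\]
Extend $(t_i)$ by zeros to length $\#S_2$. Since $x\mapsto\min(x,s)$ is nondecreasing and subadditive, \eqref{th1} and \eqref{th2} hold for $(a_n)_{n\in S_2}$. By Theorem \ref{thompson} there is a matrix $Z$ with diagonal $(d_n)_{n\in S_2}$ whose singular values are those of $Y$ together with some ones.

{\bf Step 3.} Take singular value decompositions $Y=A_1\Sigma B_1$ and $Z=A_2(\Sigma\oplus\mathbf I)B_2$. The operator
\[
V=(A_1\oplus A_2)\begin{bmatrix}\Sigma&-\sqrt{\mathbf I-\Sigma^2}&0\\ \sqrt{\mathbf I-\Sigma^2}&\Sigma&0\\0&0&\mathbf I\end{bmatrix}(B_1\oplus B_2)
\]
on $v^\perp\oplus\C^{S_2}$ is unitary and has diagonal blocks $Y$ and $Z$. Consider $z\oplus V$ on $\C v\oplus v^\perp\oplus\C^{S_2}=\C^{S_1}\oplus\C^{S_2}$. Its diagonal blocks are $zP+Q\Omega Q$ and $Z$, so its diagonal is $(d_n)_{n\in S}$.
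\end{proof}

The next lemma, a variant of the proof of the Toeplitz--Hausdorff theorem, removes small errors.

\begin{lem}\label{correct}
Let $T$ be a bounded operator and let $g_1,g_2,g_3$ be orthonormal. Suppose that $d$ lies in the interior of the triangle with vertices $\langle Tg_i,g_i\rangle$. For every $\eta>0$ there is $\theta>0$ with the following property. If $f$ is a unit vector orthogonal to $g_1,g_2,g_3$ and $|\langle Tf,f\rangle-d|<\theta$, then there is a unitary $O$ on the span of $f,g_1,g_2,g_3$ with $\|O-\mathbf I\|<\eta$ and $\langle TOf,Of\rangle=d$.
\end{lem}

\begin{proof}
Let the triangle contain the closed disc of radius $r$ about $d$. We may assume that $d'=\langle Tf,f\rangle\ne d$. There is $w$ on the boundary of this disc such that $d=d'+t(w-d')$ with $0<t<\min(1,\theta/r)$. By convexity of the numerical range, some unit vector $g$ in the span of $g_1,g_2,g_3$ satisfies $\langle Tg,g\rangle=w$.

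The number $\langle Tf,g\rangle+\langle Tg,f\rangle$ depends continuously on the phase of $g$ and changes sign when $g$ does. So we may assume that it equals $\beta(w-d')$ with $\beta\ge0$. For $f_s=\sqrt{1-s}\,f+\sqrt s\,g$ we then have
\[
\langle Tf_s,f_s\rangle=d'+\big(s+\beta\sqrt{s(1-s)}\big)(w-d').
\]
This equals $d$ for some $s\in[0,t]$. Let $O$ be the rotation in the plane of $f$ and $g$ that takes $f$ to $f_s$. Its angle tends to $0$ with $\theta$.
\end{proof}

\begin{thm}\label{d2d}
Let $U$ be a unitary operator with a diagonal $(z_j)_{j\in\N}$ in $\D$ that accumulates at every point of $\T$. Let $\bd$ be a sequence in $\D$. Suppose that $\N$ is partitioned into finite sets $S_j$, $j\in\N$, and $G_i$, $i\ge0$, where $S_j$ is a cluster for $z_j$ and each $G_i$ is balanced. Then $\bd$ is also a diagonal of $U$.
\end{thm}

\begin{proof}
Let $(h_j)$ be an orthonormal basis with $\langle Uh_j,h_j\rangle=z_j$. We refer to the sets $S_j$ and $G_i$ as \emph{blocks} and process them one at a time. At every moment we have an orthonormal basis that consists of two parts:
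\begin{itemize}
\item \emph{finished} vectors $e_n$ with $\langle Ue_n,e_n\rangle=d_n$, where $n$ runs through the finitely many processed blocks;
\item \emph{active} vectors $f_j$, $j\in\Lambda$, where $\Lambda\subset\N$ is cofinite, $S_j$ is unprocessed and is a cluster for $\langle Uf_j,f_j\rangle$, and $f_j=h_j$ for all but finitely many $j$.
\end{itemize}
Initially $\Lambda=\N$ and $f_j=h_j$. Finished vectors are never changed. An active vector is \emph{fresh} if $f_j=h_j$. An unprocessed block is \emph{free} unless it is $S_j$ with $j\in\Lambda$. Every free block is balanced.

{\bf Step 1.} We describe how to process a block $B$. If $B$ is free, then $(d_n)_{n\in B}$ is a diagonal of a unitary matrix $V$. If $B=S_j$ with $j\in\Lambda$, then by Lemma \ref{matrix} it is a diagonal of $\langle Uf_j,f_j\rangle\oplus V$ with $V$ unitary. Let $\lambda_1,\dots,\lambda_p$ be the eigenvalues of $V$.

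For each $n\in B$ reserve three fresh vectors whose diagonal values form a triangle with $d_n$ in its interior. After that, choose fresh vectors $h_{l_1},\dots,h_{l_p}$ with $z_{l_i}$ close to $\lambda_i$. All these vectors can be taken distinct, different from $f_j$, and with indices outside any given finite set. Let $F$ be the span of $h_{l_1},\dots,h_{l_p}$, together with $f_j$ in the second case.

By \eqref{var}, both $\|(U-\lambda_i)h_{l_i}\|$ and $\|(U-\lambda_i)^*h_{l_i}\|$ tend to $0$ as $z_{l_i}\to\lambda_i$. Hence the matrix of the compression of $U$ to $F$ is as close as we wish to the diagonal matrix with entries $\lambda_1,\dots,\lambda_p$, and $\langle Uf_j,f_j\rangle$ in the second case. So $F$ has an orthonormal basis $(e_n')_{n\in B}$ with $\langle Ue_n',e_n'\rangle$ as close as we wish to $d_n$.

Apply Lemma \ref{correct} to each $e_n'$ and its three reserved vectors. The resulting unitaries act on mutually orthogonal subspaces. They take $e_n'$ to new finished vectors $e_n$, and they move the reserved vectors as little as we wish. In particular, we can ensure that the reserved vectors remain active with the same clusters. Finally, remove $l_1,\dots,l_p$, and $j$ in the second case, from $\Lambda$. The blocks $S_{l_i}$ become free. Note that the distance of every unit vector in $F$ from the span of the finished vectors can be made arbitrarily small.

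{\bf Step 2.} We proceed in rounds. At the start of round $k$ let
\[
A=\{j\in\Lambda:j\le k\text{ or }f_j\ne h_j\},
\]
which is a finite set. The vectors $h_1,\dots,h_k$ are orthogonal to all $f_j$ with $j\in\Lambda\setminus A$. Hence they lie in the span of the finished vectors and the vectors $f_j$, $j\in A$.

Process the blocks $S_j$, $j\in A$, using only fresh vectors with indices outside $A$. By Step 1 this can be done so accurately that afterwards each of $h_1,\dots,h_k$ is within $1/k$ of the span of the finished vectors. Complete the round by processing every block that is free at this point and meets $\{1,\dots,k\}$.

After round $j$ the block $S_j$ is processed or free, and each free block is processed in some round. We thus obtain an orthonormal sequence $(e_n)_{n\in\N}$ with $\langle Ue_n,e_n\rangle=d_n$. Its closed span contains every $h_j$, so it is a basis.
\end{proof}

\section{Main results for unitary operators}\label{Smain}

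We now combine the results of Sections \ref{Snec}--\ref{Sd2d}.

\begin{proof}[Proof of Theorem \ref{general}]
(Necessity) This follows from Lemma \ref{strict} and Theorem \ref{nec}.

(Sufficiency) Since $W_e(U)=\overline\D$, Theorem \ref{MT} covers the case $\sum a_n=\infty$. Assume that $\sum a_n<\infty$. By condition (ii) there is $N_0$ such that $G_0=\{1,\dots,N_0\}$ is balanced and contains an index where $a_n$ is largest. Take the sets and the numbers $\nu(I)$ given by Theorem \ref{alloc}.

{\bf Step 1.} We construct a basis of the space \eqref{model} adapted to $\nu$. Fix $j$. For a.e.\ $\zeta\in X_j$ there is a largest arc $I_j(\zeta)\ni\zeta$ such that
\[
\nu(I)\ge3j\qquad\text{whenever }\zeta\in I\subset I_j(\zeta).
\]
Up to a null set, $X_j$ is the disjoint union of the sets $Y=\{\zeta\in X_j:I_j(\zeta)=I_0\}$ over all arcs $I_0$. Apply Lemma \ref{haar} to Lebesgue measure restricted to each $Y\subset I_0$.

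Suppose that one of the resulting functions is attached to $I$. Then $I\subset I_0$ meets $Y$. So $\nu(I)\ge3j$, and $I_0$ is the largest arc such that $\nu\ge3j$ on all arcs between $I$ and $I_0$. Thus $Y$ is determined by $j$ and $I$. Letting $j$ vary, we obtain an orthonormal basis $(h_l)_{l\in\N}$ of the space \eqref{model} with at most $2\lfloor\nu(I)/3\rfloor$ vectors attached to each arc $I$.

If $h_l$ is attached to $I$, then $z_l=\langle Uh_l,h_l\rangle\in\D\cap\conv I$. The spectral subspace of any open arc is infinite-dimensional, so infinitely many $h_l$ are attached to dyadic arcs that meet it. The lengths of these dyadic arcs tend to $0$. Hence $(z_l)$ accumulates at every point of $\T$.

{\bf Step 2.} Assign to each $h_l$ its own set $S_l$ among the $\nu(I)$ sets attached to the same arc. Then $S_l$ is a cluster for $z_l$. There are infinitely many arcs with $\nu(I)\ge3$, and each of them has an unassigned set. List the unassigned sets as $G_1,G_2,\dots$ They are balanced, and $b_i=\max_{n\in G_i}a_n$ tends to $0$.

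If an index $n$ belongs to none of the sets $S_l$ and $G_i$, add it to $G_i$, where $i\ge0$ is the largest number with $a_n\le b_i$. Such $i$ exists since $0<a_n\le b_0$. The indices added to $G_i$ satisfy $b_{i+1}<a_n\le b_i$. Hence $G_i$ remains finite and balanced. By Theorem \ref{d2d}, $\bd\in\mathcal D(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $cm=Cm=m$. By Theorem \ref{general} it suffices to show that $\bd$ dominates $m$ if and only if (iii) holds.

Suppose that $\bd$ dominates $m$, and let $(\varphi_i)$ be as in (iii). For every $k$,
\[
k\limsup_{i\to\infty}\int_X\min(R\varphi_i,1)\le\sup_i\sum_n\varphi_i(d_n).
\]
Hence $R\varphi_i\to0$ in measure on $X$. Conversely, if $\bd$ does not dominate $m$, then there are $k$, $\eta>0$, and $\varphi_i\in\mathcal C$ with $\varphi_i(0)\to0$ and
\[
0\le\sum_n\varphi_i(d_n)<k\int_X\min(R\varphi_i,1)-\eta .
\]
These sums are bounded by $k$, while the integrals exceed $\eta/k$. So (iii) fails.
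\end{proof}

\begin{proof}[Proof of Corollary \ref{moduli}]
By Theorem \ref{MT} we may assume that $\sum a_n<\infty$. Let $\tau_N=\sum_{n>N}a_n$.

(Necessity) For $0<r\le1$ the function $\varphi(z)=\min(r,(1-|z|)/r)$ belongs to $\mathcal C$ and satisfies $\varphi(0)=r$ and $R\varphi\ge1$. For $r=(\tau_N/N)^{1/2}$ we have
\[
\sum_n\varphi(d_n)\le Nr+\tau_N/r=2(N\tau_N)^{1/2}.
\]
Letting $N\to\infty$ in Theorem \ref{nec} gives $2L^{1/2}\ge cm$.

(Sufficiency) Since $\alpha$ has bounded partial quotients, there is $q\in\N$ such that any $q2^k$ consecutive terms of the sequence $(e^{2\pi in\alpha})$ meet every dyadic arc of length $2^{-k}$. Let $M\ge8q$ be an integer with $M^2<L$. It suffices to show that $\bd$ dominates the constant function $c_1M$, where $c_1>0$ is absolute.

Let $r=2^{-k}$ with $k$ large, so that $\tau_{M2^k}\ge Mr$. We shall find a set of indices $B_k$ such that for every arc with $|I|=r$,
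\begin{equation}\label{mod1}
\sum_{n\in B_k,\ e^{2\pi in\alpha}\in I}\min(1,a_n/r^2)\ge\frac M{2q}-2\ge\frac M{4q}.
\end{equation}

{\bf Case 1.} If $a_{M2^k}\ge r^2$, take $B_k=\{n:M2^{k-1}<n\le M2^k\}$. Then \eqref{mod1} follows from the choice of $q$.

{\bf Case 2.} If $a_{M2^k}<r^2$, take $B_k=\{n:Mr/2<\tau_n\le Mr\}$. This is a set of consecutive integers $n\ge M2^k$. Hence $a_n<r^2$ on $B_k$, and $\sum_{n\in B_k}a_n\ge Mr/2-r^2$. Cut $B_k$ into consecutive runs of $q/r$ terms, the last one possibly shorter. Each full run contains an index $n$ with $e^{2\pi in\alpha}\in I$, and then $qa_n/r$ is at least the sum over the next run. The sum over the first run is at most $qr$. Therefore the left side of \eqref{mod1} is at least $(Mr/2-r^2-qr)/(qr)\ge M/(2q)-2$.

If $e^{2\pi in\alpha}\in I$, then $\min(1,a_n/|I|^2)\lesssim\kappa(d_n,z_I)$. Each index belongs to at most two of the sets $B_k$. Thus \eqref{mod1} and Lemma \ref{harnack}(i) show that, for some $r_0>0$ and all $\varphi\in\mathcal C$,
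\[
M\sum_{|I|\le r_0}\varphi(z_I)\lesssim\sum_n\varphi(d_n).
\]
By \eqref{radial1}, $M\int R\varphi\lesssim M\varphi(0)/r_0+\sum_n\varphi(d_n)$, which is the required domination.
\end{proof}

\begin{ex}
For $\gamma,p>0$ let $a_n=\min(1,\gamma(n+1)^{-p})$ and $d_n=(1-a_n)e^{2\pi in\alpha}$. For $p\le2$ we have $a_n\ge4a_1/(n+1)^2$, which implies (ii). The condition \eqref{nbla} holds only for $p\le1$. By Corollary \ref{moduli}, $\bd$ is a diagonal of the bilateral shift of infinite multiplicity if and only if $p<2$. It is a diagonal of the ordinary bilateral shift for $p<2$, and not for $p>2$. For $p=2$ it is a diagonal of the ordinary bilateral shift when $\gamma$ is large, and it is not when $\gamma$ is small.
\end{ex}

For a self-adjoint operator without eigenvalues, $\mathcal D(T)$ depends only on the endpoints of the spectrum \cite[Theorem 4.6]{lw}. Unitary operators behave very differently, whatever their spectral type.

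\begin{prop}\label{rigid}
Let $U,V$ be unitary operators with spectral measures $E_U,E_V$. If $\mathcal D(U)\subset\mathcal D(V)$, then $E_V$ is absolutely continuous with respect to $E_U$. In particular, unitary operators of uniform infinite multiplicity that have the same diagonals are unitarily equivalent.
\end{prop}

\begin{proof}
Otherwise there is a compact set $B\subset\T$ with $E_U(B)=0$ and $E_V(B)\ne0$. Write $U$ as a direct sum of cyclic operators, each with spectral measure carried by a dyadic arc whose closure misses $B$. For each summand, subdivide its arc into dyadic arcs of a small length $r$ and apply Lemma \ref{haar} on each of them. By \eqref{hull}, the resulting diagonal of the summand satisfies $\sum\eps_n^2\lesssim r$. Choosing $r$ separately for each summand, we obtain $\bd\in\mathcal D(U)$ with $\sum_n\eps_n^2/\dist(d_n,B)^2<1$. If $\bd$ is a diagonal of $V$ in a basis $(e_n)$, then \eqref{var} gives
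\[
\tr E_V(B)=\sum_n\|E_V(B)e_n\|^2\le\sum_n\frac{\|(V-d_n)e_n\|^2}{\dist(d_n,B)^2}<1,
\]
which contradicts $E_V(B)\ne0$.
\end{proof}

\section{Normal operators and the non-Blaschke condition}\label{Snormal}

It remains to prove Theorem \ref{normal}.

\begin{proof}[Proof of Theorem \ref{normal}]
Let $E$ be the spectral measure of $T$. The extreme points of $K$ belong to $\sigma(T)$ and are not eigenvalues. Hence they lie in $\sigma_{ess}(T)$, and $W_e(T)=K$.

(i) The function $f$ is concave on $K$. If $\bd$ is a diagonal of $T$ in a basis $(e_n)$, then $d_n\in W(T)$, and Jensen's inequality gives
\[
\sum_nf(d_n)\ge\sum_n\langle f(T)e_n,e_n\rangle=\infty .
\]

For the converse, we first observe that each $w\in W(T)$ is attained by a unit vector in any subspace of finite codimension. This is known for interior points of $K$. Let $w=\langle Tx,x\rangle\in\partial K$ with $\|x\|=1$, and let $\ell$ be a supporting line of $K$ at $w$. Then $x$ lies in the range of $E(\ell)$. The restriction $T_\ell$ of $T$ to this range has no eigenvalues, and it is self-adjoint up to an affine change of variable. Hence $w$ is not an endpoint of the segment $\conv\sigma(T_\ell)=W_e(T_\ell)$, and the observation follows.

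Now let $d_n\in W(T)$ and $\sum f(d_n)=\infty$. Choose inductively an orthonormal system that consists of vectors $e_n$ with $\langle Te_n,e_n\rangle=d_n$, for those $n$ with $d_n\in\partial K$, and of vectors $x_1,x_2,\dots$ for which the sequence $(\langle Tx_i,x_i\rangle)$ accumulates at every point of $K$. Let $T'$ be the compression of $T$ to the orthogonal complement of the vectors $e_n$. Since this complement contains all $x_i$, we have $W_e(T')=K$. By Theorem \ref{MT}, the terms of $\bd$ in the interior of $K$ form a diagonal of $T'$. Thus $\bd\in\mathcal D(T)$.

(ii) Since $f(T)$ is trace class, the part of $T$ on the range of $E(K\setminus\partial K)$ is diagonalizable, with eigenvalues satisfying $\sum f(\lambda_j)<\infty$. The remaining part is a direct sum of multiplication operators on spaces $L^2(\mu_j)$, $j\ge1$, where the $\mu_j$ are measures on $\partial K$.

Identify $\partial K$ with $\T$ by a parametrization of constant speed $s$. Let $\theta(I)$ be the angle through which the tangent turns along the interior of $I$. The set $\conv I$ lies within distance $s|I|\theta(I)$ of a supporting line of $K$. Hence $f\le s|I|\theta(I)$ on $\conv I$. Moreover, $\sum_{|I|=2^{-k}}\theta(I)\le2\pi$ for every $k$. Apply Lemma \ref{haar} to the restrictions of $\mu_j$ to the arcs of length $2^{-j}$. The resulting diagonal of the $j$th summand satisfies
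\[
\sum_nf(d_n)\le2\sum_{k\ge j}2\pi s2^{-k}=8\pi s2^{-j}.
\]
Summing over $j$ completes the proof.
\end{proof}

\begin{remark}
Loreaux and Weiss \cite[Section 1]{lw} asked whether normality of $T$ can be determined from $\mathcal D(T)$ in infinite dimensions. It cannot. By Theorem \ref{normal}, the diagonals of multiplication by $z$ on $L^2(\D)$, with area measure, are the sequences in $\D$ with $\sum(1-|d_n|)=\infty$. These are also the diagonals of the unilateral shift \cite{herr,mt}.
\end{remark}

\end{document}
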